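\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{The density of large circles on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the set of points of a translation surface reached from a given center by straight lines of length $R$. If the surface has a completely periodic direction, we show that these circles become dense as $R\to\infty$, for every center and with no exceptional radii, and we find the distribution of their arcs near that direction. This covers all Veech surfaces and all right-angled billiard tables. In the last part we prove density on every surface of genus two.
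\end{abstract}

\section{Introduction}

Circles on a closed hyperbolic surface equidistribute as their radius grows \cite{randol}. On a translation surface $X$ the analogous statement depends on what happens to a radius at a singularity. Colognese and Pollicott \cite{cp} let it continue along every possible geodesic. Their circles have exponentially growing length and converge to a measure equivalent to the area.

We are concerned with the part of such a circle whose radii are straight. Let $\phi^\theta_R(x)$ be the endpoint of the segment of length $R$ leaving $x$ in direction $\theta$, when it meets no singularity, and put
\[
\mathcal S(x,R)=\{\phi_R^\theta(x):\theta\hbox{ is a direction at }x\}.
\]
This is the wave front at time $R$ of a flash of light at $x$. Its length is only linear in $R$, so it is invisible in the limit taken in \cite{cp}. The singularities cut it into roughly $R^2$ short pieces.

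Boshernitzan and Monteil \cite{monteil} asked how these circles are distributed, and even their density is a problem (see \cite{ch}). Chaika and Hubert \cite{ch} proved that, on almost every surface in each $SL_2(\R)$-orbit, they equidistribute along a set of radii of density one. The difficulty is to treat \emph{every} large radius, since one can then no longer average along the flow.

\begin{definition}
The circles about $x$ \emph{become dense} if, for each non-empty open set $B\subset X$, there is $R_0$ such that $\mathcal S(x,R)$ meets $B$ for all $R\ge R_0$.
\end{definition}

Kang and Knill \cite{kk} established this for flat tori, and deduced it for the square billiard, the flat Klein bottle and the cube. We know of no published result of this kind for a translation surface which does not cover a torus.

Our first result describes an arc of the circle. A direction $\theta$ is \emph{completely periodic} if every trajectory in that direction is closed or is a saddle connection. Let $P_\theta\subset\R$ be the group of components along $\theta$ of the absolute periods of $X$. If $P_\theta$ is dense, let $\nu_R$ be the normalized area. If $P_\theta=\rho\Z$ with $\rho>0$, then displacement from $x$ along $\theta$ defines a map $\pi:X\to\R/\rho\Z$, and we let $\nu_R$ be the normalized length on the fiber $\pi^{-1}(R)$.

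\begin{thmA}[Distribution of arcs]
Let $x$ be any point of a translation surface $X$ and let $\theta$ be a completely periodic direction at $x$. Then, for every $f\in C(X)$,
\[
\lim_{L\to\infty}\ \limsup_{R\to\infty}\ \left|\frac1L\int_0^L f\big(\phi_R^{\theta+w/R}(x)\big)\,dw-\int f\,d\nu_R\right|=0 .
\]
\end{thmA}

Thus, when $P_\theta$ is dense, every sufficiently large circle contains an arc of length $L$ which is nearly equidistributed. The fiber $\pi^{-1}(R)$ cannot be avoided in the other case, as the horizontal direction on the square torus shows. For density no hypothesis on the periods is needed.

\begin{thmB}[Density of circles]
If $X$ has a completely periodic direction, then the circles about every point of $X$ become dense. If the completely periodic directions are dense, this remains true when the radii are restricted to any open interval of directions.
\end{thmB}

In particular, wave fronts from every point become dense on every Veech surface, in every regular polygon, in every polygon with horizontal and vertical sides of arbitrary lengths, and on the surface of every Platonic solid or rectangular box.

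A typical surface has no completely periodic direction. In genus two a second argument deals with all remaining surfaces.

\begin{thmC}[Genus two]
On every translation surface of genus two, the circles about every point become dense.
\end{thmC}

These results fall short of a full answer to the question of Boshernitzan and Monteil. We do not prove that the whole circle equidistributes, and in genus at least three we need a completely periodic direction.

The idea behind Theorem A is to separate two scales. As the endpoint moves along the arc, the way in which the radius winds around the cylinders changes very fast, and equidistributes in a torus. The number of cylinders it crosses changes slowly. In the limit $R$ survives only as a phase, and the average over the arc becomes a time average on a family of twisted surfaces. This supplies the averaging that was missing. The tori involved extend those of Smillie and Weiss \cite{sw}.

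In \S2 we fix notation and give examples. In \S3 we prove an ergodic theorem for twisted averages. We use it in \S4 to prove Theorem A, from which Theorem B is deduced in \S5. Theorem C is proved in \S6.

\section{Translation surfaces and periodic directions}

A translation surface is a closed connected surface $X$ with a finite set $\Sigma$ and an atlas on $X\setminus\Sigma$ whose transition maps are translations, such that each point of $\Sigma$ is a cone point of angle $2\pi m$ with $m\ge1$. We allow $m=1$, so that any point can be added to $\Sigma$, and we assume $\Sigma\neq\emptyset$. We scale the area measure $\Vol$ to have total mass one. A \emph{saddle connection} is a straight segment which meets $\Sigma$ exactly at its endpoints. An \emph{infinite ray} is a straight half-line which avoids $\Sigma$ after its initial point. We write $e(t)=e^{2\pi it}$.

We use two classical results.

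\begin{thm}[\cite{kms}, \cite{masur90}]\label{classical}
Let $X$ be a translation surface.
\begin{enumerate}
\item For almost every direction, every infinite ray in that direction is equidistributed with respect to $\Vol$.
\item The number of saddle connections of length at most $T$ is $O(T^2)$.
\end{enumerate}
\end{thm}

Let $\Lambda\subset\R^2$ be the group of holonomy vectors of closed curves on $X$, and let
\[
\Lambda^*=\{\xi\in\R^2:\xi\cdot\Lambda\subset\Z\}.
\]

\begin{lemma}\label{dual}
\begin{enumerate}
\item For each $\delta>0$, only finitely many directions $\theta$ have $P_\theta=\rho\Z$ with $\rho\ge\delta$.
\item If $\xi\in\Lambda^*$ is non-zero, the direction perpendicular to $\xi$ is completely periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
The area of $X$ is a sum of determinants of pairs of periods. Hence $\Lambda$ spans $\R^2$ and $\Lambda^*$ is discrete. If $P_\theta=\rho\Z$ then $\rho^{-1}(\cos\theta,\sin\theta)\in\Lambda^*$, which gives the first part. For the second, integrating $\xi\cdot dz$ gives a map $X\to\R/\Z$. Its fibers have finite length and contain the trajectories perpendicular to $\xi$.
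\end{proof}

A rational polygon, or a polyhedron with rational cone angles, unfolds to a translation surface. Circles on the unfolding project into wave fronts, so density on the unfolding implies density downstairs.

\begin{example}[Veech surfaces]
On a Veech surface every saddle connection direction is completely periodic \cite{veech89}, and these directions are dense. Examples include the unfoldings of the regular polygons \cite{veech92} and of the Platonic solids \cite{aah}. More generally, if the orbit closure of $X$ has rank one, then every direction containing a cylinder is completely periodic \cite{wright}. Such directions are dense on every surface \cite{masur86}.
\end{example}

\begin{example}[Right angles]
In a polygon with horizontal and vertical sides, each regular horizontal trajectory bounces between two walls. On a rectangular box, each regular geodesic parallel to an edge closes up. So both unfoldings have a completely periodic direction, whatever the side lengths.
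\end{example}

\section{Twisted averages}

In this section $Y$ is a translation surface with singular set $\Sigma$. By a \emph{closed form} we mean a real $1$-form $\alpha$ which is locally the differential of a Lipschitz function.

\begin{prop}\label{twisted}
Let $\alpha$ be a closed form on $Y$ having a period which is not an integer, and let $F\in C(Y)$. Then for almost every $\theta$, and every infinite ray $(z_t)_{t\ge0}$ in direction $\theta$,
\[
\lim_{T\to\infty}\frac1T\int_0^T F(z_t)\,e\Big(-\int_{z_0}^{z_t}\alpha\Big)\,dt=0,
\]
where $\alpha$ is integrated along the ray.
\end{prop}

When the periods are rational this follows from Theorem \ref{classical} on a finite cover. Related results are in \cite{forni22,cf}. Our proof combines the argument behind Masur's criterion \cite{masur92} with a Cauchy--Riemann energy identity. That identity goes back to Forni \cite{forni97} and was applied to angular Fourier coefficients by Forni and Moll \cite{fm}. We take from \cite{openai} the idea of smoothing so that the error in the identity is confined to small neighborhoods of the cone points.

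\subsection{Notation}

If $v$ is a function on $Y$ and $A$ is a local primitive of $\alpha$, we call $e(-A)v$ a \emph{local form} of $v$. It is determined up to a constant of modulus one. Smoothness, convolution and the operators $\nabla,\partial,\bar\partial$ will always refer to local forms: we multiply by $e(-A)$, perform the operation, and multiply by $e(A)$. Near each $\sigma\in\Sigma$ we fix a primitive and identify functions with their local forms.

The unitary group
\[
U^\theta_tv(z)=v(\phi^\theta_tz)\,e\Big(-\int_z^{\phi_t^\theta z}\alpha\Big)
\]
acts on local forms by translation. By the mean ergodic theorem, $\frac1T\int_0^TU^\theta_tF\,dt$ converges in $L^2(Y\times S^1)$ to a function $W(z,\theta)=W_\theta(z)$, bounded by $\|F\|_\infty$. For almost every $\theta$ the convergence also holds in $L^2(Y)$, and the local forms of $W_\theta$ are constant along lines in direction $\theta$. Our aim is to show that $W=0$.

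\subsection{Oscillation at the cone points}

For small $\epsilon>0$, let $c_\sigma=c_\sigma(\epsilon,\theta)$ be the mean of $W_\theta$ over the ball $B(\sigma,4\epsilon)$, and set
\[
\Omega(\epsilon,\theta)=\frac1{\epsilon^2}\sum_{\sigma\in\Sigma}\int_{B(\sigma,4\epsilon)}|W_\theta-c_\sigma|^2\,d\Vol .
\]
This quantity is uniformly bounded.

\begin{lemma}\label{osc}
We have $\int_0^{2\pi}\Omega(\epsilon,\theta)\,d\theta\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Call $\theta$ \emph{good} for $\epsilon$ if no saddle connection has components of absolute value at most $3\delta/\epsilon$ along $\theta$ and at most $12\epsilon$ across $\theta$. For small $\epsilon$, a saddle connection $\gamma$ can violate this only if $|\gamma|\le4\delta/\epsilon$, and then only for a set of directions of measure $O(\epsilon/|\gamma|)$. By Theorem \ref{classical}(2), the directions which are not good have measure $O(\delta)$.

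Let $\theta$ be good. At each $\sigma\in\Sigma$ there are finitely many prongs parallel to $\theta$, alternately incoming and outgoing. Along each prong draw a rectangle of length $\delta/\epsilon$ and width $8\epsilon$, with the prong as its center line and $\sigma$ as the midpoint of a short side. These rectangles are embedded and have no singularities in their interiors. To see this, apply the linear map which rescales the two axes by $\epsilon/\delta$ and $1/(4\epsilon)$. All saddle connections then have length greater than $3$, so the ball of radius $3/2$ about $\sigma$ is an embedded cone, and it contains the rectangles.

Extend the primitive chosen at $\sigma$ over these rectangles. On such a rectangle $Q$, the local form of $W_\theta$ is a function $W_Q(y)$ of the transverse coordinate alone. Let $F_1$ be any Lipschitz function on $Y$. Its local forms vary by $O_{F_1}(\epsilon)$ on each transverse segment of $Q$. Comparing $W_\theta$ with $F_1$ on each such segment, and averaging along $Q$, gives
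\[
\frac1\epsilon\inf_{c\in\mathbb C}\int_{-4\epsilon}^{4\epsilon}|W_Q(y)-c|^2\,dy\le\frac2\delta\|W_\theta-F_1\|_{L^2(Y)}^2+O_{F_1}(\epsilon^2).
\]
Lipschitz functions are dense in $L^2(Y)$. So, for fixed $\theta$, the left side tends to zero along those $\epsilon\to0$ for which $\theta$ is good.

The functions $W_Q$ for consecutive prongs agree on half of their interval of definition, because flow lines pass from one rectangle to the other. The approximating constants at $\sigma$ therefore differ from one another by $o(1)$. Since the rectangles cover $B(\sigma,4\epsilon)$ up to a null set, we obtain $\Omega(\epsilon,\theta)\to0$ along the same values of $\epsilon$. Dominated convergence now gives $\limsup_{\epsilon\to0}\int\Omega\,d\theta=O(\delta)$, and $\delta$ was arbitrary.
\end{proof}

\subsection{The energy identity}

\begin{lemma}\label{vanish}
The function $W$ vanishes almost everywhere.
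\end{lemma}

\begin{proof}
Let $\widetilde W_\theta$ be the convolution of $W_\theta$ with a smooth radial probability density supported in a disk of radius $\epsilon$. It is defined at distance greater than $\epsilon$ from $\Sigma$. Choose a smooth cutoff $0\le\chi\le1$ which vanishes within distance $2\epsilon$ of $\Sigma$, equals $1$ beyond distance $3\epsilon$, and has gradient $O(1/\epsilon)$. Let $K=\bigcup_\sigma B(\sigma,3\epsilon)$, and define
\[
v(\cdot,\theta)=
\begin{cases}
\widetilde W_\theta&\hbox{outside }K,\\
c_\sigma+\chi\,(\widetilde W_\theta-c_\sigma)&\hbox{on }B(\sigma,3\epsilon).
\end{cases}
\]
This function is smooth in position and constant near each point of $\Sigma$. It tends to $W$ in $L^2(Y\times S^1)$ as $\epsilon\to0$. By the Cauchy--Schwarz inequality, $|\nabla v|^2=O(\epsilon^{-2}\Omega(\epsilon,\theta))$ on $K$. Hence
\begin{equation}\label{local}
\int_K|\nabla v(\cdot,\theta)|^2\,d\Vol=O(\Omega(\epsilon,\theta)).
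\end{equation}

Expand $v=\sum_kv_k(z)e^{ik\theta}$. Outside $K$ we have $(e^{i\theta}\partial+e^{-i\theta}\bar\partial)v=0$, that is,
\begin{equation}\label{modes}
\partial v_k=-\bar\partial v_{k+2}\quad\hbox{on }Y\setminus K .
\end{equation}
The $1$-form $\bar v_k\,dv_k$, computed with local forms, is globally defined and vanishes near $\Sigma$. Stokes' theorem applied to it gives $\|\partial v_k\|_2^2=\|\bar\partial v_k\|_2^2$. Call this number $E_k$. By (\ref{modes}),
\[
E_k-E_{k+2}=\int_K\big(|\partial v_k|^2-|\bar\partial v_{k+2}|^2\big)\,d\Vol\le\int_K|\partial v_k|^2\,d\Vol .
\]
For fixed $\epsilon$ the gradient of $v$ is bounded, so $E_k\to0$ as $k\to\infty$. Summing over $k=j,j+2,\ldots$ and using Parseval's identity and (\ref{local}), we get
\[
E_j=O\Big(\int_0^{2\pi}\Omega(\epsilon,\theta)\,d\theta\Big)\qquad(j\in\Z).
\]

By Lemma \ref{osc}, $\nabla v_j\to0$ in $L^2$ as $\epsilon\to0$. Also $v_j$ tends to the $j$th angular Fourier coefficient of $W$. This coefficient is therefore locally a constant multiple of $e(A)$ on $Y\setminus\Sigma$. Continuing it around a loop on which $\alpha$ has a non-integer period shows that the constant is zero.
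\end{proof}

\begin{proof}[Proof of Proposition \ref{twisted}]
Take $\theta$ satisfying Theorem \ref{classical}(1) and such that the functions $G_S=\frac1S\int_0^SU_t^\theta F\,dt$ tend to zero in $L^2(Y)$. By Lemma \ref{vanish} this holds for almost every $\theta$. Each $G_S$ is bounded, and is continuous outside finitely many segments.

Replacing $F$ by $G_S$ changes the average in the proposition by $O(S/T)$. So its upper limit in absolute value is at most
\[
\lim_{T\to\infty}\frac1T\int_0^T|G_S(z_t)|\,dt=\int|G_S|\,d\Vol .
\]
Letting $S\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem A}

We rotate the surface so that $\theta$ is horizontal, write $P=P_\theta$, and add $x$ to $\Sigma$. The complement of the horizontal saddle connections is a finite union of cylinders
\[
C_j=(\R/\ell_j\Z)\times(0,h_j),\qquad 1\le j\le r,
\]
with coordinates $(a,y)$. The rays in the theorem all start from the same point on the bottom of one of these cylinders.

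\subsection{Test functions}

It suffices to consider functions supported in a single cylinder $C_i$ and of the form
\begin{equation}\label{test}
f(a,y)=\psi(y)\,e(\lambda a),\qquad\psi\in C_c(0,h_i),\quad\lambda\in\ell_i^{-1}\Z .
\end{equation}
Indeed, their linear combinations uniformly approximate every continuous function with compact support in $\bigcup_jC_j$. Moreover, those with $\lambda=0$ have the same integral for $\nu_R$ as for $\Vol$. So the theorem for $\lambda=0$ shows that the arcs, like $\nu_R$, give small mass to a thin neighborhood of the horizontal saddle connections.

Suppose that $\lambda\ne0$ and $\lambda P\subset\Z$. Then $P$ is discrete and $f=c\,\psi(y)e(\lambda\pi)$ on $C_i$, for a constant $c$. On the arc we have $\pi=R\cos(w/R)=R+o(1)$, so this case reduces to the case $\lambda=0$.

If instead $\lambda P\not\subset\Z$, then $\int f\,d\nu_R=0$. This is clear if $P$ is dense. If $P=\rho\Z$, it follows by summing $e(\lambda a)$ over a coset of $\rho\Z/\ell_i\Z$.

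We may therefore assume that either $\lambda=0$ or $\lambda P\not\subset\Z$. We must show that the averages over the arcs approach $\int f\,d\Vol$ in the first case and $0$ in the second.

\subsection{A torus of itineraries}

Consider the torus
\[
\mathbb T=\prod_{j=1}^r(\R/\ell_j\Z)\times(\R/\Z)^r,
\]
whose points we write as $g=(s,b)$. Each $g$ determines an itinerary starting at $x$: on entering $C_j$ at the bottom point $(a,0)$, we leave it at the top point $(a+s_j,h_j)$, which is a bottom point of the next cylinder. The itinerary stops if it reaches $\Sigma$.

Let $j_1,j_2,\ldots$ be the cylinders visited and $a_1,a_2,\ldots$ the entry points. Put $u_0=0$ and $u_n=h_{j_1}+\cdots+h_{j_n}$. For $u_{n-1}\le u<u_n$ define
\[
\Psi(g,u)=
\begin{cases}
\psi(u-u_{n-1})\,e(\lambda a_n-b_{j_1}-\cdots-b_{j_{n-1}})&\hbox{if }j_n=i,\\
0&\hbox{otherwise,}
\end{cases}
\]
and put $\Psi=0$ after the itinerary has stopped. The function $\Psi$ is bounded, and it is continuous at $(g,u)$ whenever the itinerary of $g$ never stops.

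Define a one-parameter subgroup of $\mathbb T$ by
\[
\omega(N)=\big((Nh_j)_j,(\lambda Nh_j)_j\big),\qquad N\in\R .
\]
Let $\G$ be its closure and $dg$ the Haar probability measure on $\G$.

The ray from $x$ with slope $1/N$ follows the itinerary of $\omega(N)$. After rising by $u\in[u_{n-1},u_n)$, it is at the point of $C_{j_n}$ with coordinates $(a_n+N(u-u_{n-1}),\,u-u_{n-1})$. The value of $f$ there is
\begin{equation}\label{key}
e(\lambda Nu)\,\Psi(\omega(N),u).
\end{equation}

The other points of $\G$ also have a geometric meaning. Choose real representatives for the coordinates of $g=(s,b)$. Let $X_s$ be the translation surface obtained by using the coordinates
\[
(a',y)=(a-s_jy/h_j,\ y)
\]
on each $C_j$. Define a closed form $\alpha_g$ on $X_s$ by
\[
\alpha_g=\lambda\,da'+\frac{b_j}{h_j}\,dy\quad\hbox{on }C_j .
\]
Let $F_g$ be the continuous function equal to $\psi(y)\,e(\lambda a'+b_iy/h_i)$ on $C_i$ and to zero elsewhere. If $z_u$ is the point at height $u$ on the ray of slope $1/N$ from $x$ in $X_s$, then
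\begin{equation}\label{meaning}
\Psi(g+\omega(N),u)=F_g(z_u)\,e\Big(-\int_x^{z_u}\alpha_g\Big).
\end{equation}
To check this, note that the ray follows the itinerary of $g+\omega(N)$. The integral of $\alpha_g$ over a complete crossing of $C_j$ is $b_j+\lambda Nh_j$. The integral over the last, incomplete, crossing cancels the change in the phase of $F_g$.

Since $X_s$ has only countably many saddle connections, the itinerary of $g+\omega(N)$ stops for only countably many $N$. By Fubini's theorem, the itinerary of almost every $g\in\G$ never stops.

\subsection{Letting the radius grow}

\begin{lemma}\label{fast}
For each $L>0$,
\[
\lim_{R\to\infty}\frac{e(-\lambda R)}L\int_0^Lf\big(\phi_R^{w/R}(x)\big)\,dw=\int_\G\frac1L\int_0^L\Psi(g,u)\,du\,dg .
\]
\end{lemma}

\begin{proof}
Apply (\ref{key}) with $N=\cot(w/R)$ and $u=R\sin(w/R)$. Uniformly for $0<w\le L$, as $R\to\infty$,
\[
Nu-R\to0,\qquad u-w\to0,\qquad N-R/w\to0 .
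\]
A non-trivial character of $\G$ takes $\omega(N)$ to $e(cN)$ for some $c\ne0$. For continuous $\varphi$, the substitution $w\mapsto1/w$ and the Riemann--Lebesgue lemma give
\[
\int_0^L\varphi(w)\,e(cR/w)\,dw\to0 .
\]
Hence the image of $dw$ under $w\mapsto(\omega(N),u)$ converges weakly to $dg\,du$ on $\G\times[0,L]$. The lemma follows because $\Psi$ is bounded and is continuous almost everywhere for this measure.
\end{proof}

\subsection{Letting the arc grow}

\begin{lemma}\label{nonintegral}
If $\lambda P\not\subset\Z$, then $\alpha_g$ has a non-integer period for every $g\in\G$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of $g\in\G$ for which all periods of $\alpha_g$ are integers. This does not depend on the representatives chosen. Adding $\ell_j$ to $s_j$ gives an isomorphic pair $(X_s,\alpha_g)$, and adding $1$ to $b_j$ adds a form with integer periods.

In the original coordinates on $X$,
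\[
\alpha_g=\lambda\,da+\frac{b_j-\lambda s_j}{h_j}\,dy\quad\hbox{on }C_j .
\]
This shows that $Z$ is closed and is invariant under translation by $\omega(\R)$. If $Z$ were non-empty it would be all of $\G$. But $0\notin Z$, since the periods of $\alpha_0=\lambda\,da$ form the group $\lambda P$.
\end{proof}

Suppose first that $\lambda P\not\subset\Z$, and fix $g\in\G$. By Lemma \ref{nonintegral} we can apply Proposition \ref{twisted} to $X_s$, $\alpha_g$ and $F_g$. With (\ref{meaning}) this gives
\[
\lim_{L\to\infty}\frac1L\int_0^L\Psi(g+\omega(N),u)\,du=0\quad\hbox{for almost every }N .
\]
By Fubini's theorem and the invariance of Haar measure, $\frac1L\int_0^L\Psi(g,u)\,du\to0$ for almost every $g\in\G$. By bounded convergence, the right side in Lemma \ref{fast} tends to zero as $L\to\infty$.

If $\lambda=0$, then $b=0$ on $\G$, and we may take $\alpha_g=0$ and $F_g=\psi(y)$ on $C_i$. The same argument, with Theorem \ref{classical}(1) in place of Proposition \ref{twisted}, shows that the right side in Lemma \ref{fast} tends to $\int F_g\,d\Vol=\int f\,d\Vol$. This completes the proof of Theorem A. \qed

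\section{Proof of Theorem B}

Fix $x\in X$. We may assume that $B$ is an embedded Euclidean disk, of radius $\delta$ say. Call a completely periodic direction $\theta$ \emph{fine} if $P_\theta$ is dense or $P_\theta=\rho\Z$ with $\rho<\delta$.

Let $\theta$ be fine. The disk $B$ contains a concentric closed square of side $\delta$ with two sides parallel to $\theta$. Choose a continuous $f\ge0$ supported in $B$ and equal to $1$ on this square. In the discrete case each fiber of $\pi$ crosses the square and has total length $1/\rho$. So in both cases $\int f\,d\nu_R$ is bounded below by a positive constant independent of $R$. By Theorem A, for a suitable $L$ and all large $R$, some $\phi_R^{\theta+w/R}(x)$ with $0<w<L$ lies in $B$.

If the completely periodic directions are dense, then every open interval contains a fine direction, by Lemma \ref{dual}(1). This proves the second assertion.

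For the first assertion, let $\theta$ be completely periodic. If $P_\theta$ is dense, then $\theta$ is fine. Otherwise $\Lambda^*$ contains a non-zero vector parallel to $\theta$, and $\theta+\pi/2$ is completely periodic by Lemma \ref{dual}(2). If $P_{\theta+\pi/2}$ is dense, this direction is fine. In the remaining case $\Lambda^*$ is a lattice. Lemma \ref{dual}(2) then gives a dense set of completely periodic directions, and the second assertion applies. \qed

\section{Circles in genus two}

We now replace the periodic decomposition by a single cylinder. A radius can wind around it any number of times before leaving, which lets us adjust its length by multiples of the circumference. It then remains to choose the cylinder so that every residue is attained.

\subsection{Connected sums of tori}

Let $E_1=\R^2/\Lambda_1$ and $E_2=\R^2/\Lambda_2$. Slit both tori along a segment with holonomy $s$, and glue them crosswise. We require the slit to be embedded in $E_1$. In $E_2$ it may be embedded or may be a simple closed geodesic. The result $E_1\#E_2$ lies in the stratum $\mathcal H(1,1)$ or $\mathcal H(2)$, respectively, and its period group is $\Lambda_1+\Lambda_2$. Such a splitting persists under small deformations within the stratum \cite{mcmullen}.

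We use the following known results.

\begin{thm}\label{orbits}
Let $X$ have genus two and no completely periodic direction.
\begin{enumerate}
\item The $SL_2(\R)$-orbit of $X$ is dense in the unit area part of its stratum.
\item Let $x$ be a regular point. If $x$ is not a Weierstrass point, the orbit of $(X,x)$ is dense among unit area surfaces of that stratum with a marked point. If $x$ is a Weierstrass point, it is dense among those with a marked regular Weierstrass point.
\end{enumerate}
\end{thm}

The first part follows from McMullen's classification \cite{mcmullen}. The only other possibility there is that $X$ is an eigenform, and on an eigenform every cylinder direction is completely periodic \cite{calta,wright}. The second part follows from Apisa's classification of marked points \cite{apisa}, which rests on \cite{emm}. The locus with a marked regular Weierstrass point is connected, since the corresponding branch points of the hyperelliptic map can be permuted by a continuous motion.

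\begin{lemma}\label{split}
Let $X$ be as in Theorem \ref{orbits}, let $x\in X$, and let $B\subset X$ be open and non-empty. There is a splitting $X=E_1\#E_2$ such that:
\begin{enumerate}
\item $ts\notin\Lambda_1$ for $0<t\le4$;
\item $x$ lies in $E_1$ and is not an interior point of the slit;
\item $B$ meets the complement of the slit in $E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the splittings satisfying (1) and $\Vol(E_1)<\Vol(B)$. If $x$ is regular, require also that the marked point lies in $E_1$ and off the slit. These conditions are open and $SL_2(\R)$-invariant. They can be realized in each of the spaces in Theorem \ref{orbits}, by taking $E_1$ small and the slit much smaller. In the Weierstrass case we mark the translate of the midpoint of the slit by a point of order two in $E_1$.

It follows that $X$ itself has such a splitting. If $x$ is singular it is an endpoint of the slit, so (2) holds in all cases. The area condition gives (3).
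\end{proof}

\subsection{Cylinders through the center}

Fix such a splitting, and let $V$ be the area of $E_1$. Call $v\in\Lambda_1$ \emph{admissible} if it is primitive and $0<|s\wedge v|<V$. For such $v$, each closed geodesic of $E_1$ parallel to $v$ meets the slit at most once. Those which miss it form an open cylinder $D_v\subset X$ of circumference $|v|$.

\begin{lemma}\label{many}
There are infinitely many admissible $v$ with $x\in\overline{D_v}$.
\end{lemma}

\begin{proof}
Place the slit along $[0,s]$, choose a lift of $x$ to $\R^2$, and set
\[
p(v)=\frac{x\wedge v}V,\qquad q(v)=\frac{s\wedge v}V .
\]
By changing the lift we can add any homomorphism $\Lambda_1\to\Z$ to $p$. If $v$ is admissible and $x\notin\overline{D_v}$, then
\begin{equation}\label{blocked}
p(v)\in\Z+t\,q(v)\quad\hbox{for some }t\in(0,1).
\end{equation}
Suppose that (\ref{blocked}) holds for all but finitely many admissible $v$. We show that some lift of $x$ equals $ts$ with $0<t<1$, contrary to Lemma \ref{split}(2).

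Assume first that $s$ is not parallel to a vector of $\Lambda_1$. Start with a basis $v,v'$ such that $q(v)>0>q(v')$. Repeatedly replace one of the two vectors by $v+v'$, keeping the signs of $q$ opposite. This is the Euclidean algorithm, so both values of $q$ tend to zero and both vectors tend to infinity. From some stage on, all the vectors satisfy $|q|<1/4$ and (\ref{blocked}).

Choose the lift so that $p/q\in(0,1)$ on both basis vectors at that stage. Then $|p(v+v')|<1/4$, so the integer in (\ref{blocked}) for $v+v'$ is zero. By induction, $p/q\in(0,1)$ on all later vectors. Thus $p$ and $q$ are bounded on an unbounded set. They are therefore proportional, and $x=ts$ with $0<t<1$.

Assume now that $s=\tau v_0$ with $v_0\in\Lambda_1$ primitive and $\tau>0$. By Lemma \ref{split}(1), $\tau<1/4$. Complete $v_0$ to a basis $v_0,v_1$ with $q(v_1)=\tau$. All the vectors $v_1+nv_0$ are admissible, so $p(v_1)+np(v_0)\in\Z+(0,\tau)$ for all large $n$. An infinite arithmetic progression modulo one which stays in such a short arc is constant. We can therefore choose the lift so that $p(v_0)=0$ and $p(v_1)\in(0,\tau)$. Again $x=ts$ with $0<t<1$.
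\end{proof}

\subsection{Leaving the cylinder}

By Lemma \ref{split}(3) we may shrink $B$ to a disk in $E_2$ disjoint from the slit. Let $H_v$ be the closure of the subgroup of $E_2$ generated by $v$.

\begin{lemma}\label{exit}
Suppose that $v$ is admissible, $x\in\overline{D_v}$, and every coset of $H_v$ meets $B$. Then $\mathcal S(x,R)$ meets $B$ for all large $R$.
\end{lemma}

\begin{proof}
Rotate so that $v=(\ell,0)$. After a reflection, if necessary, there are rays from $x$ of small positive slope which start in $D_v$, at height $d>0$ below its top. The top is the horizontal closed geodesic of $E_1$ through the lower endpoint $z_0$ of the slit.

For each $t$, the points $z_0+(t,0)+jv$ with $j\ge0$ are dense in a coset of $H_v$ in $E_2$. By compactness of $\R/\ell\Z$, there are $T>0$ and a compact set $B'\subset B$ such that every residue class modulo $\ell$ contains some $t\in[0,T]$ with $z_0+(t,0)\in B'$.

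There is a number $\tau_0$ such that, with $\tau_n=\tau_0+n\ell$, the ray of slope $d/\tau_n$ reaches the top of $D_v$ exactly half a turn before $z_0$. For large $n$, it then meets the slit just above $z_0$ and enters $E_2$. We follow it for a further bounded time.

In $E_2$ the ray runs strictly above the horizontal line $z_0+(t,0)$, at a height tending to zero as $n\to\infty$. When it meets the slit, it does so slightly above one of the finitely many points where the corresponding horizontal segment meets the slit. In particular, it misses the singularities, and its crossing points stay a definite distance below the upper endpoint of the slit. After each crossing it therefore makes exactly one turn in $E_1$, meets the slit at a slightly higher point, and returns to $E_2$. The holonomy of this excursion is $v$ plus the displacement along the slit. So the ray resumes its straight course in $E_2$, delayed by a horizontal distance $\ell$.

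Consequently, if $t\in[0,T]$ and $z_0+(t,0)\in B'$, the ray is within $o(1)$ of this point after traveling the horizontal distance
\begin{equation}\label{time}
\tau_0+n\ell+\ell/2+t+m(t)\ell .
\end{equation}
Here the number $m(t)$ of excursions is bounded and, for large $n$, independent of $n$. The length of this segment differs from (\ref{time}) by $O(1/n)$. All the estimates are uniform in $t$.

Given a large $R$, choose $t$ as above with $t\equiv R-\tau_0-\ell/2\pmod\ell$. Then choose $n$ so that (\ref{time}) equals $R$. At time $R$ the corresponding ray is within $o(1)$ of $B'$, and so lies in $B$.
\end{proof}

\subsection{Proof of Theorem C}

By Theorem B we may assume that $X$ has no completely periodic direction. Given $x$ and $B$, choose a splitting as in Lemma \ref{split} and shrink $B$ as above.

Take a real trigonometric polynomial on $E_2$ which is negative outside $B$ and has positive integral. Let $\Xi$ be its finite set of non-zero frequencies, so that $\xi\cdot\Lambda_2\subset\Z$ for each $\xi\in\Xi$. If $\xi\cdot v\notin\Z$ for every $\xi\in\Xi$, then the average of the polynomial over any coset of $H_v$ equals its average over $E_2$. In that case every coset meets $B$.

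For each $\xi\in\Xi$, the group $\{v\in\Lambda_1:\xi\cdot v\in\Z\}$ has rank at most one. Otherwise a non-zero multiple of $\xi$ would take integer values on $\Lambda_1+\Lambda_2$, and Lemma \ref{dual}(2) would give a completely periodic direction. Each of these groups therefore contains at most two primitive vectors of $\Lambda_1$.

By Lemma \ref{many}, there is an admissible $v$ with $x\in\overline{D_v}$ lying in none of these groups. Lemma \ref{exit} now shows that $\mathcal S(x,R)$ meets $B$ for all large $R$. \qed

\section{Final comments and questions}

\begin{enumerate}
\item The arcs in Theorem A subtend an angle $L/R$, so they are a vanishing proportion of the circle. Does the whole circle equidistribute, for every center and all radii, on the regular octagon? Our method does not decide this.
\item In higher genus, a radius leaving a cylinder of circumference $\ell$ will usually enter a minimal component which is not a slit torus. To imitate Lemma \ref{exit}, one would need to control the continuous eigenfunctions of that component with frequencies in $\ell^{-1}\Z$. We do not know how to do this on every surface.
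\item The proofs give no bound for $R_0$ in terms of $B$. On a Veech surface, is $\mathcal S(x,R)$ $R^{-c}$-dense for some $c>0$ and all large $R$?
\end{enumerate}

\end{document}
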